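\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rek}[thm]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\gep}{\epsilon}
\newcommand{\tX}{\widetilde X}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Tr}{Trace}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Rate of Convergence for Toeplitz Matrices]{The Exact Rate of Convergence for the Ensemble of Real Symmetric Toeplitz Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The distribution function $F_N$ of the normalized eigenvalues of a random real symmetric Toeplitz matrix converges almost surely to a universal limit $F$. We determine how fast. If the entries have a finite moment of order greater than four, then $\sup|F_N-F|$ obeys a law of the iterated logarithm, with rate $\sqrt{\log\log N/N}$ and a constant depending only on the fourth moment. Moreover $\sqrt N(F_N-F)$ converges in law in the uniform norm, at a polynomial rate, to a Gaussian process; for this the moment condition is necessary. For every entry distribution of mean zero and variance one we find the exact exponent of the almost sure rate. No smoothness of the entries is assumed, so random signs are included.

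\medskip\noindent
Classification: 60B20 (primary), 60F15, 60F17, 15B05 (secondary).

\noindent
Keywords: Toeplitz Matrices, Rate of Convergence, Law of the Iterated Logarithm, Edgeworth Expansions.
\end{abstract}

\maketitle

\section{Introduction}

Once the density of normalized eigenvalues of an ensemble is known to converge, one wants to know how fast. For $N$ independent samples from a fixed distribution the answer is classical: the Glivenko--Cantelli theorem is sharpened by Donsker's theorem and by the law of the iterated logarithm of Chung, Smirnov and Finkelstein \cite{Fin}. A Toeplitz matrix also has about $N$ independent parameters. We show that the same two refinements hold for its eigenvalues, although these are neither independent nor explicit.

\begin{defi}
Let $b_1,b_2,\dots$ be independent with a common distribution $p$ of mean $0$ and variance $1$. Let $A_N$ be the $N\times N$ matrix with zero diagonal and with $(i,j)$ entry $b_{|i-j|}$ for $i\ne j$. Put
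\[
F_N(x)=\frac1N\#\{i:\lambda_i(A_N)\le x\sqrt N\},\qquad
\beta=\sup\{a:\E|b_1|^a<\infty\},\qquad p_4=\E b_1^4 .
\]
\end{defi}

Hammond and Miller \cite{HM} proved, when $p$ has all moments, that $F_N$ converges weakly, almost surely, to a symmetric distribution function $F$ independent of $p$. Bryc, Dembo and Jiang \cite{BDJ} proved this assuming only finite variance. The even moments of $F$ are at most those of the Gaussian, so $1-F(x)\le Ce^{-cx^2}$ for $x\ge0$.

Write $\|\cdot\|$ for the supremum norm of a function, and let $Z_N=\sqrt N(F_N-F)$. We prove three results. First, if $\beta>4$, there is a nonzero centered Gaussian process $Z$ with paths in $C_0(\R)$, whose law depends only on $p_4$, such that for large $N$ and a suitable coupling
\begin{equation}\label{eq:I1}
\PP\big(\|Z_N-Z\|>N^{-c}\big)\le N^{-c}
\end{equation}
(Theorem \ref{thm:weak}). No such estimate holds if $\beta\le4$ (Theorem \ref{thm:exp}). Second, if $\beta>4$, then almost surely
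\begin{equation}\label{eq:I2}
\limsup_{N\to\infty}\sqrt{\frac{N}{2\log\log N}}\;\|F_N-F\|
=\sup_x\sqrt{\Var Z(x)}\in(0,\infty),
\end{equation}
and we identify all limit points of $Z_N/\sqrt{2\log\log N}$ (Theorem \ref{thm:lil}). Third, for every $p$, almost surely
\begin{equation}\label{eq:I3}
\limsup_{N\to\infty}\frac{\log\|F_N-F\|}{\log N}=-\min\Big(\frac12,\,1-\frac2\beta\Big)
\end{equation}
(Theorem \ref{thm:exp}). Since $F$ is Lipschitz, a nonzero constant diagonal would not affect \eqref{eq:I2} or \eqref{eq:I3}.

The proof runs as follows. Let $d$ be the discrete cosine transform of the entries. By rank estimates, $NF_N(x)$ is nearly a sum of functions of windows of consecutive coordinates of $d$, and a long window contributes at most a power of $\log N$. For Gaussian entries disjoint windows are independent. The main difficulty is to replace this independence, with an error below $\sqrt N$, when the functions are essentially discontinuous and the entries may be discrete. We show that, barring Diophantine obstructions on the frequencies, boundedly many windows have nearly a Gaussian density times a polynomial of bounded degree. The high Hermite components of our functions are orthogonal to this polynomial, so they behave as if they were independent. What remains is smooth, and is handled by martingale inequalities and Stein's method.

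\begin{rek}
The ensemble was proposed by Bai \cite{Bai}. The closest earlier results are central limit theorems for traces of polynomials, due to Chatterjee \cite{Ch} for Gaussian entries and to Liu, Sun and Wang \cite{LSW} for entries with all moments; see also \cite{AS}. The roles of $p_4$ and of the zero diagonal appear in \cite{LSW}. These results do not control $\|F_N-F\|$.

We borrow several ideas. Sen and Vir\'ag \cite{SV1,SV2} used the compression of a diagonal matrix by a sine kernel to show that $F$ has a bounded density and to locate the top eigenvalue. Low rank approximations of that kernel appear in \cite{KZ}. Edgeworth expansions for finitely many Fourier coefficients, under regularity assumptions on $p$, are a standard tool for the periodogram \cite{CH,FS}. The differencing argument in Lemma \ref{lem:dio}(iii) adapts an idea of Cook and Nguyen \cite{CN}.
\end{rek}

Throughout, $g$ is a standard Gaussian vector of the appropriate dimension. Adding a scalar to a vector means adding it to each coordinate. For a random variable, $\|\cdot\|_r$ is the $L^r$ norm. Constants $C,c>0$ may depend on $p$ and on fixed parameters. An event has \emph{overwhelming probability} if it fails with probability $O(M^{-D})$ for every $D$, where $M$ is the large parameter below.

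\section{Reduction to Sums over Windows}

\subsection{Preliminaries}

Until Section \ref{sec:lower} we assume $\beta>2$, and fix $2<\alpha<\alpha'<\beta$ with $\alpha\le5$. We treat all $N$ with $M/2\le N\le M$ together, and put
\[
s=N/M,\qquad B=M^{1/\alpha},\qquad\text{so that }\ M^{1/5}\le B\le M^{1/2-c}.
\]
We first truncate. Using independent randomizations, enlarge each event $\{|b_j|>B\}$ to an event of probability exactly $B^{-\alpha'}\E|b_1|^{\alpha'}$. By H\"older's inequality the conditional second moment of $b_j$ on this event is at most $B^2$. On this event replace $b_j$ by its conditional mean plus or minus its conditional standard deviation, with a fair sign. The new variables are i.i.d., have mean $0$ and variance $1$, and satisfy
\begin{equation}\label{eq:mom}
|b_j|\le2B,\qquad \E|b_j|^r\le C_r(1+B^r/M).
\end{equation}
If $\alpha>4$, their fourth moment is $p_4+O(M^{-c})$. With probability $1-O(M^{-c})$ none of $b_1,\dots,b_{M-1}$ has changed. We use the truncated variables until Theorem \ref{thm:weak}.

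Let $\theta_k=\pi(k-\frac12)/M$. The vectors $v_0(k)=M^{-1/2}$ and $v_j(k)=\sqrt{2/M}\cos j\theta_k$, $1\le j<M$, form an orthonormal basis of $\R^M$. Let $b_0$ be an auxiliary independent standard Gaussian, and put
\[
d=\sum_{j=0}^{M-1}b_jv_j,\qquad d^0=d-b_0v_0 .
\]
By Bernstein's inequality, $\|d\|_\infty,\|d^0\|_\infty\le\log M$ with overwhelming probability.

Let $V$ be the $N\times2M$ matrix with entries $(2M)^{-1/2}e^{i(j-(N+1)/2)\theta_k}$, where $1\le j\le N$ and $1-M\le k\le M$. Extend $d^0$ by $d^0_{1-k}=d^0_k$. Orthogonality gives
\begin{equation}\label{eq:embed}
VV^*=I,\qquad A_N=\sqrt{2M}\,V\diag(d^0)V^* .
\end{equation}
In particular the eigenvalues of $A_N/\sqrt N$ have modulus at most $2\|d^0\|_\infty$.

\subsection{Counting Functions}

For a real symmetric $\ell\times\ell$ matrix $0\le G\le I$ and $z\in\R^\ell$, let $n(G;z)$ be the number of nonpositive eigenvalues of
\[
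H(G;z)=G\diag(z)G+I-G .
\]
For $s\in[\frac12,1]$, let $\Gamma_s$ be the $\ell\times\ell$ matrix with entries $\frac{\sin(\pi s(k-l)/2)}{\pi(k-l)}$ and diagonal $s/2$. It is a principal submatrix of an orthogonal projection on $\ell^2(\Z)$. Put
\[
n_s(z)=n(\Gamma_s;z),\qquad n_s^\tau(z)=\E\,n_s(z+\tau g),
\]
the size $\ell$ being read from $z$. Along a coordinate line, $H$ changes by multiples of one positive semidefinite matrix of rank at most one. So along such a line $n_s$ is nonincreasing and varies by at most one. Changing one coordinate at a time gives, for $u\in\R^\ell$,
\begin{equation}\label{eq:weg}
\E\,|n_s(z+\sigma g+u)-n_s(z+\sigma g)|\le\sigma^{-1}\sum_k|u_k| .
\end{equation}

\begin{lem}\label{lem:stab}
Let $0\le G,G'\le I$, and suppose $G-G'$ is within $\eta\le1$ in operator norm of a matrix of rank $r$. If $Q\ge1$ and $\|z\|_\infty\le Q$, then
\[
n(G;z+C\eta Q^2)\le n(G';z)+6r .
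\]
\end{lem}

\begin{proof}
After symmetrizing the approximating matrix, we see that $H(G;z)-H(G';z)$ is the sum of a symmetric matrix of rank at most $6r$ and one of norm at most $\eta'=C\eta Q$. Hence $H(G;z)+\eta'I$ has at most $n(G';z)+6r$ nonpositive eigenvalues. With $t=4\eta'/3$ and $u=t(Q+1)$,
\[
(1+t)H(G;z+u)\ge H(G;z)+t(G^2+I-G)\ge H(G;z)+\eta'I. \qedhere
\]
\end{proof}

The operator norm of $\Gamma_s-\Gamma_{s'}$ is at most $\ell|s-s'|$. Combine this with the lemma, \eqref{eq:weg} and $0\le n_s\le\ell$. For $\zeta=z+\sigma g$ with $\sigma\ge\frac12$, and for $|y|,|y'|\le\ell$, we obtain
\begin{equation}\label{eq:cont}
\begin{gathered}
\E\big[(n_s(\zeta-y)-n_{s'}(\zeta-y'))^2;\ \|\zeta\|_\infty\le2\ell\big]\le C\ell^5(|s-s'|+|y-y'|),\\
\E\,(n_s(\zeta)-n_s^\tau(\zeta))^2\le C\ell^2\tau .
\end{gathered}
\end{equation}

\subsection{Almost Additivity}

\begin{lem}\label{lem:add}
\textup{(a)} Let $Q\ge2$ and $u=Q^{-10}$. If $z=(z',z'')$ has length at most $Q$ and $\|z\|_\infty\le Q$, then
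\[
n_s(z'+u)+n_s(z''+u)-C\log^2Q\le n_s(z)\le n_s(z'-u)+n_s(z''-u)+C\log^2Q .
\]
\textup{(b)} Let $y=x\sqrt{s/2}$ and $u=M^{-10}$. If $\|d^0-y\|_\infty\le M$, then
\[
2n_s(d^0-y+u)-C\log^2M\le NF_N(x)\le2n_s(d^0-y-u)+C\log^2M ,
\]
where $d^0$ is regarded as a vector of length $M$.
\end{lem}

\begin{proof}
Consider $1/(t+t')$ for $t,t'\in[\frac12,2Q]$. On each dyadic range of $t$, its Taylor series about the midpoint converges geometrically with ratio at most $1/3$, and each term is a function of $t$ times a function of $t'$. So a matrix $(1/(t_k+t'_l))$ of size at most $2Q$ is within $cQ^{-12}$ of a matrix of rank $O(\log^2Q)$, for any prescribed $c$. Call matrices with this property negligible. Multiplying the entries by $\sin(\pi s(k-l)/2)$ preserves the property. Thus the two off-diagonal blocks of $\Gamma_s$ are negligible, and Lemma \ref{lem:stab} gives (a).

For (b), let $\Pi=V^*V$. By \eqref{eq:embed}, $NF_N(x)=n(\Pi;d^0-y)$, with $d^0$ extended to length $2M$. We have $\Pi_{kl}=\sin(\pi st/2)/(2M\sin(\pi t/2M))$ with $t=k-l$, and
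\[
\frac1{2M\sin(\pi t/2M)}=\frac1{\pi t}+\frac1{\pi(2M-t)}-\frac1{\pi(2M+t)}+\frac1Mf\Big(\frac t{2M}\Big),
\]
where $f$ is a fixed function analytic in the open disc of radius $2$. The second and third terms give negligible matrices by the above. So does the last, on approximating $f$ by a polynomial of degree $O(\log M)$. Hence $\Pi$ differs negligibly from the direct sum of two $M\times M$ copies of $\Gamma_s$. Apply Lemma \ref{lem:stab}, noting that $n_s$ is unchanged when its argument is reversed.
\end{proof}

From now on window lengths are powers of two. By part (a) and \eqref{eq:weg}, for independent standard Gaussian $g',g''\in\R^\ell$ and $|y|\le\ell$,
\begin{equation}\label{eq:addL2}
\|n_s(g'-y,g''-y)-n_s(g'-y)-n_s(g''-y)\|_2\le C\log^2(2\ell).
\end{equation}
Therefore $a_\ell(s,y)=\ell^{-1}\E n_s(g'-y)$ converges to a limit $a(s,y)$, with error $O(\ell^{-1}\log^2 2\ell)$ for $|y|\le\ell$. By \eqref{eq:weg}, $a$ is $1$-Lipschitz in $y$.

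Let $\nu_\ell$ be $n_s^\tau$ on $\R^\ell$ with $\tau=M^{-2}$; we drop the subscript when the length is clear. By part (a) and \eqref{eq:weg},
\begin{equation}\label{eq:addnu}
|\nu(z',z'')-\nu(z')-\nu(z'')|\le C\log^2M
\end{equation}
if the total length is at most $M$ and the entries are at most $M/2$ in modulus. For $z',z''\in\R^{\ell/2}$, let $\Delta_\ell(z',z'')$ be the difference in \eqref{eq:addnu}, truncated at $\pm C\log^2M$ so that the bound holds everywhere.

For $z\in\R^M$ write $z^{(k)}=(z_k,\dots,z_{k+\ell-1})$ for its $k$th window. For a function $\Psi$ on $\R^\ell$, put
\[
S[\Psi](z)=\frac1\ell\sum_{k=1}^{M-\ell+1}\big(\Psi(z^{(k)})-\E\Psi(g)\big).
\]

\begin{lem}\label{lem:dec}
If $\ell_0\le L\le M/4$, $|y|\le L$ and $\|z\|_\infty\le M/4$, then
\[
\nu_M(z-y)=Ma(s,y)+S[\nu_{\ell_0}(\cdot-y)](z)+\sum_{\ell_0<\ell\le L}S[\Delta_\ell(\cdot-y)](z)+O\Big(\ell_0+\frac ML\log^3M\Big).
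\]
\end{lem}

\begin{proof}
Let $\sigma_\ell$ be $1/\ell$ times the sum, over $k\in\Z$, of $\nu$ applied to the restriction of $z-y$ to $[k,k+\ell)\cap[1,M]$. Each residue class of $k$ modulo $L$ gives a partition of $[1,M]$, so \eqref{eq:addnu} yields $\nu_M(z-y)=\sigma_L+O((M/L)\log^2M)$. Only $O(\ell)$ nonempty windows are incomplete. Summing over the complete ones,
\[
\sigma_\ell-\sigma_{\ell/2}=\frac1\ell\sum_k\Delta_\ell(z^{(k)}-y)+O(\log^2M),\qquad
\sigma_{\ell_0}=\frac1{\ell_0}\sum_k\nu_{\ell_0}(z^{(k)}-y)+O(\ell_0).
\]
It remains to center these sums. The Gaussian means telescope:
\[
\frac{\E\nu_{\ell_0}(g-y)}{\ell_0}+\sum_{\ell_0<\ell\le L}\frac{\E\Delta_\ell(g-y)}\ell=a_L(s,y)+O(M^{-2})=a(s,y)+O\Big(\frac{\log^2M}L\Big).\qedhere
\]
\end{proof}

\section{Diophantine Obstructions}

Fix $0<\kappa<(1-2/\alpha)/10$, and let $L$ be the largest power of two not exceeding $M^{1-3\kappa}/B^2$. For $\ell\le L$ put
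\[
m=\lfloor M^{1-\kappa}/\ell\rfloor\ge\tfrac12M^{2\kappa}B^2,\qquad w=M^{1/5}/m .
\]

\begin{defi}
A set of frequencies is \emph{unobstructed} if, for all $\theta,\theta',\theta''$ in the set and all integers $1\le h\le M^{1/20}$, the numbers $h\theta$ and $\theta\pm\theta'\pm\theta''$ are at distance at least $w$ from $2\pi\Z$.
\end{defi}

Call $k$ \emph{exceptional} if $\theta_k$ violates the condition on $h\theta$, or is within $10w$ of $0$ or $2\pi/3$. Each $h$ accounts for $O(Mw+h)$ indices, so there are $O(\ell M^{1/4+\kappa})$ exceptional indices. The other frequencies $\theta_k$ split into $O(\log M)$ unobstructed classes: group them into arcs whose length is at most a tenth of their distance from $\{0,2\pi/3\}$.

\subsection{Exponential Polynomials}

Write $|\xi|$ for the Euclidean norm, and $\langle t\rangle$ for the distance from $t$ to $\Z$.

\begin{lem}\label{lem:dio}
Fix $R$ and $D$. Let $J$ be an interval of between $m$ and $2m$ integers. Let $V_J\subset\R^J$ be spanned by $j^r\cos j\theta$ and $j^r\sin j\theta$, where $0\le r<R$ and $\theta$ runs over an unobstructed set with at most $R$ elements. For large $M$ and all $\xi\in V_J$:
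\begin{enumerate}
\item[(i)] $\max_j|\xi_j|\le C|\xi|/\sqrt m$;
\item[(ii)] $|\sum_j\xi_j^3|\le Cw^{-1}m^{-3/2}|\xi|^3$;
\item[(iii)] if $|\xi|\le M^D$, then $\sum_j\langle\xi_j\rangle^2\ge\min(|\xi|^2/2,\,M^{1/10})$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $T$ be the shift. The sequence $\xi$ is annihilated by $\prod_{i=1}^n(T-\zeta_i)$, where $n\le2R^2$ and each $\zeta_i$ is some $e^{\pm i\theta}$. It is therefore annihilated by $\prod_i(P(T)-P(\zeta_i))$ for every Laurent polynomial $P$.

(i) Take $P=T^{\pm h}$ with $1\le h\le m/3n$, choosing the sign so as to stay in $J$. This gives $|\xi_j|\le2^n\sum_{r=1}^n|\xi_{j\pm rh}|$. Square and average over $h$.

(ii) Let $U=\lceil2\pi/w\rceil$ and $\Omega_h(T)=U^{-1}\sum_{0\le u<U}T^{hu}$. Then $|\Omega_h(e^{i\theta})|\le\frac12$ whenever $\dist(h\theta,2\pi\Z)\ge w$. The sequence $\xi_j^3$ is an exponential polynomial of bounded order with frequencies $\pm\theta\pm\theta'\pm\theta''$. Using $\Omega_1$, we find a polynomial in $T$ annihilating it which has degree $O(U)$, bounded sum of absolute values of coefficients, and modulus at least $c$ at $1$. Summing this relation over all its translates inside $J$ gives $|\sum_j\xi_j^3|\le CU\max_j|\xi_j|^3$. Now use (i).

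(iii) By Dirichlet's theorem there is $1\le h\le M^{1/20}$ with $|\zeta_i^h-1|\le CM^{-1/(20R)}$ for all $i$. The remainder of $X^K$ on division by $\prod_i(X-(\zeta_i^h-1))$ has coefficients $O_K(M^{-(K-n)/(20R)})$. Taking $X=T^h-1$ and a large constant $K$, we get
\[
|(T^h-1)^K\xi_j|\le\tfrac12\qquad\text{whenever }[j,j+Kh]\subset J .
\]
Since $|\Omega_h(\zeta_i)|\le\frac12$, there are polynomials $P_1,P_2$ of bounded degree and with bounded coefficients such that
\begin{equation}\label{eq:bez}
1=P_1(X)(X-1)^K+P_2(X)\prod_i(X-\Omega_h(\zeta_i)).
\end{equation}
Indeed, let $P_2$ be the Taylor polynomial of degree $K-1$ at $1$ of the reciprocal of the product.

Suppose $\sum_j\langle\xi_j\rangle^2<M^{1/10}$. Fix a small constant $\eta$. Call $j$ good if, for all $0\le u\le(K+n)U$, we have $j+hu\in J$ and $\langle\xi_{j+hu}\rangle\le\eta$. All but $O(hU+UM^{1/10})=o(m)$ indices are good.

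Let $\bar\xi$ be the sequence of nearest integers, and let $j$ be good. Along the progression $j+hu$, the integers $(T^h-1)^K\bar\xi$ have modulus at most $\frac12+2^K\eta<1$, so they vanish. Put $X=\Omega_h(T)$ in \eqref{eq:bez} and apply the identity to $\bar\xi$ at $j$. The first term gives zero, since $T^h-1$ divides $\Omega_h(T)-1$. The second term annihilates $\xi$, so it gives $O(\eta)$. Hence $\bar\xi_j=0$, that is, $\langle\xi_j\rangle=|\xi_j|$. By (i), the indices which are not good contribute $o(|\xi|^2)$ to $|\xi|^2$.
\end{proof}

\subsection{An Edgeworth Expansion}

In the next lemma the degree does not grow with $\ell$, although $\ell$ may exceed $\sqrt M$.

\begin{lem}\label{lem:edge}
Fix $r$ and $D$, and let $\{\theta_{k_1},\dots,\theta_{k_r}\}$ be unobstructed. There is a polynomial $q$ on $\R^M$, of degree bounded in terms of $r,D,\kappa$, with $\|q(g)\|_2\le CB^2/m$, such that
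\[
\E\Phi(d)=\E[\Phi(g)(1+q(g))]+O(M^{-D})
\]
whenever $\Phi(z)$ depends only on $z^{(k_1)},\dots,z^{(k_r)}$, is bounded by $M^D$, and is $M^D$-Lipschitz.
\end{lem}

\begin{proof}
Partition $\{1,\dots,M-1\}$ into intervals $J$ of length between $m$ and $2m$. Define $V_J$ from the given frequencies and a large constant $R$. If $k$ lies in the $i$th window, then $|J|\,|\theta_k-\theta_{k_i}|\le2\pi M^{-\kappa}$. By Taylor's theorem, $(\cos j\theta_k)_{j\in J}$ is then entrywise within $O(M^{-\kappa R})$ of an element of $V_J$.

Let $\hat b_J$ be the orthogonal projection of $(b_j)_{j\in J}$ to $V_J$, plus $M^{-D'}$ times an independent standard Gaussian vector in $V_J$. If $R$ and $D'$ are large, replacing each $(b_j)_{j\in J}$ by $\hat b_J$ changes $\Phi(d)$ by $O(M^{-D})$ in $L^2$. The same holds for projecting Gaussian entries. The vectors $\hat b_J$ are independent and of bounded dimension.

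Let $\varphi$ be the characteristic function of $b_1$. That of $\hat b_J$ is
\[
\varphi_J(\xi)=\exp(-M^{-2D'}|\xi|^2/2)\prod_{j\in J}\varphi(\xi_j),\qquad\xi\in V_J .
\]
We have $|\varphi(t)|\le\exp(-c\,\E\langle t(b_1-b_2)/2\pi\rangle^2)$, and $c\le|b_1-b_2|\le C$ with probability at least $c$. By Lemma \ref{lem:dio}(iii),
\[
|\varphi_J(\xi)|\le\exp\big(-c\min(|\xi|^2,M^{1/10})\big)\qquad(|\xi|\le M^{D'+1}).
\]
For larger $\xi$ we use the Gaussian factor. So the integral of $|\varphi_J|$ over $|\xi|>\log M$ is smaller than any power of $1/M$.

For $|\xi|\le\log M$ we have $B|\xi_j|\le CM^{-\kappa}\log M$. Hence, up to $O(M^{-2D'})$, the sum $\sum_j\log\varphi(\xi_j)$ equals $-|\xi|^2/2$ plus a bounded number of terms $\mathfrak c_t\sum_j(i\xi_j)^t/t!$ with $t\ge3$, where the $\mathfrak c_t$ are the cumulants of $b_1$. By \eqref{eq:mom} and Lemma \ref{lem:dio}(i),(ii), in orthonormal coordinates these polynomials have coefficients $O(\rho)$, where
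\[
\rho=(1+B^3/M)\,w^{-1}m^{-3/2}+(1+B^4/M)\,m^{-1}.
\]
Since $m\ge B^2\ge M^{2/5}$ and $B\le\sqrt M$,
\begin{equation}\label{eq:rho}
\rho\sqrt{M/m}=\frac{(1+B^3/M)M^{3/10}+(1+B^4/M)\sqrt{M/m}}m\le\frac{CB^2}m\le CM^{-2\kappa}.
\end{equation}
Expand the exponential to a bounded order and invert the Fourier transform. Uniformly within $M^{-2D'}\log^CM$, the density of $\hat b_J$ is the standard Gaussian density times $1+q_J$. Here $q_J$ is a real polynomial of bounded degree, with Gaussian mean zero and Gaussian $L^2$ norm $O(\rho)$. Both densities have integral one, and the second has negligible absolute mass outside the ball of radius $\log M$. Their $L^1$ distance is therefore $O(M^{-D'})$.

Under the Gaussian measure, the products of distinct $q_J$ are orthogonal. By \eqref{eq:rho}, all partial products of $\prod_J(1+q_J)$ have bounded $L^2$ norm. Replacing one factor at a time, we see that the joint law of the $\hat b_J$ is within $O(M^{1-D'})$ in total variation of the Gaussian law times $\prod_J(1+q_J)$. In the expansion of this product, the terms with more than $R'$ factors have total $L^2$ norm $O(M^{-2\kappa R'})$. Take $R'$ large and let $1+q$ be the sum of the other terms. By \eqref{eq:rho}, $q$ has norm $O(B^2/m)$. Finally $b_0$ is already Gaussian and $b\mapsto d$ is orthogonal, so we may regard $q$ as a polynomial in $d$.
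\end{proof}

\section{Upper Bounds}

\subsection{A Moment Inequality}

For a function $Y$ of $b_0,\dots,b_{M-1}$, write $\partial_j=\partial/\partial b_j$. Let $\delta_jY$ be the change in $Y$ when $b_j$ is replaced by an independent copy.

\begin{lem}\label{lem:mart}
Suppose $\sum_j((\partial_jY)^2+(\partial_j^2Y)^2)\le K^2$ and $|\partial_j^3Y|\le K'$ everywhere. For $r\ge2$,
\[
\|Y-\E Y\|_r\le C_r\Big(K\big(1+B^2/\sqrt M\big)+K'\big(\sqrt M+B^3\big)+\Big(\sum_j\|\delta_jY\|_r^r\Big)^{1/r}\Big).
\]
The same holds if $b_0$ is set equal to $0$.
\end{lem}

\begin{proof}
Let $\mathcal F_j$ be generated by $b_0,\dots,b_j$, and let $Y_j$ be the martingale differences of $Y$. We use two inequalities from \cite{Bu}, the second for variables $u_j\ge0$:
\begin{gather*}
\Big\|\sum_jY_j\Big\|_r\le C_r\Big\|\sum_j\E[Y_j^2|\mathcal F_{j-1}]\Big\|_{r/2}^{1/2}+C_r\Big(\sum_j\|Y_j\|_r^r\Big)^{1/r},\\
\Big\|\sum_j\E[u_j|\mathcal F_{j-1}]\Big\|_{r/2}\le C_r\Big\|\sum_ju_j\Big\|_{r/2}.
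\end{gather*}
Here $\|Y_j\|_r\le\|\delta_jY\|_r$. Expand $Y$, $\partial_jY$ and $\partial_j^2Y$ about $b_j=0$. This shows that the variance of $Y$ in $b_j$ alone is at most the mean in $b_j$ of
\[
u_j=C\big((\partial_jY)^2+(\partial_j^2Y)^2\,\E b_j^4+K'^2\,\E b_j^6\big).
\]
Thus $\E[Y_j^2|\mathcal F_{j-1}]\le\E[u_j|\mathcal F_{j-1}]$, and \eqref{eq:mom} bounds $\sum_ju_j$.
\end{proof}

\subsection{Sums over Windows}

\begin{lem}\label{lem:sum}
Let $\ell\le L$. Let $\Psi:\R^\ell\to\R$ be $M^4$-Lipschitz, with $|\Psi|\le M^{1/10}$ and $\E\Psi(z+\sigma g)^2\le1$ for all $z$ and all $\sigma\in[\frac12,1]$. Then for every fixed $r$,
\[
\|S[\Psi](d)\|_r\le CM^{2\kappa}\big(\sqrt{M/\ell}+B^2\big).
\]
\end{lem}

\begin{proof}
We may take $r$ even and larger than $1/\kappa$. Let $R$ be the bound on the degree in Lemma \ref{lem:edge} with $D=r+5$. The Ornstein--Uhlenbeck operator
\[
P_t\Psi(z)=\E\Psi\big(e^{-t}z+\sqrt{1-e^{-2t}}\,g\big)
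\]
multiplies the Hermite component of degree $i$ by $e^{-it}$. Put
\[
\Psi_1=\prod_{i=0}^R(I-e^iP_1)\Psi,\qquad\Psi_2=\Psi-\Psi_1 .
\]
Then $\Psi_1$ is orthogonal, for the Gaussian measure, to all polynomials of degree at most $R$. The function $\Psi_2$ is a fixed linear combination of $P_1\Psi,\dots,P_{R+1}\Psi$.

\smallskip\noindent\emph{The rough part.}
We have $|\Psi_1|\le CM^{1/10}$ and $\|\Psi_1(g)\|_2\le C$. The exceptional indices contribute $O(M^{7/20+\kappa})=O(M^\kappa B^2)$ to $S[\Psi_1]$. Expand the $r$th moment of the sum over one unobstructed class. Up to $O(M^{-D})$, each term is
\[
\ell^{-r}\,\E\Big[(1+q(g))\prod_{i=1}^r\Psi_1(g^{(k_i)})\Big],
\]
with $q$ depending on the tuple. If one window is disjoint from all the others, integrating over its coordinates gives zero. Otherwise the windows form $t\le r/2$ connected clusters under overlap, each with at least two members. There are $O(M^t\ell^{r-t})$ such tuples.

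By Gaussian hypercontractivity, $|1+q(g)|\le M^\kappa$ outside an event whose contribution is negligible. The clusters are independent. In each we apply Cauchy--Schwarz to two factors and bound the others by $CM^{1/10}$. So the $r$th moment is at most
\[
C+CM^\kappa\sum_{t\le r/2}(M/\ell)^tM^{(r-2t)/10}\le CM^\kappa\big(\sqrt{M/\ell}+M^{1/10}\big)^r .
\]
Summing over the $O(\log M)$ classes bounds $S[\Psi_1]$ as required.

\smallskip\noindent\emph{The smooth part.}
By Gaussian integration by parts and Bessel's inequality, $\Psi_2$ and its derivative tensors of order at most four have Hilbert--Schmidt norm $O(1)$ at every point. Let $Y=S[\Psi_2](d)$. It is an average of $\ell$ sums, each over at most $M/\ell$ disjoint windows. The $v_j$ are orthonormal, and their windows have norm at most $\sqrt{2\ell/M}$. Consequently
\[
\sum_j\big((\partial_jY)^2+(\partial_j^2Y)^2\big)\le\frac{CM}\ell,\qquad
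\sum_i\big((\partial_i\partial_jY)^2+(\partial_i^2\partial_jY)^2\big)\le C,
\]
and each partial derivative of $Y$ of order $t\le4$ is $O((\ell/M)^{t/2-1})$.

If the functions $\Theta_k$ are uniformly bounded and uniformly Lipschitz, then Lemma \ref{lem:edge} for one window and the count of exceptional indices give
\[
\frac1\ell\sum_k|\E\Theta_k(d^{(k)})-\E\Theta_k(g)|\le CM^\kappa B^2 .
\]
Hence $|\E Y|\le CM^\kappa B^2$. Also $\E\partial_jY$ differs from its value for Gaussian entries by $O(M^\kappa B^2\sqrt{\ell/M})=O(B)$. For $j\ge1$ the Gaussian value is
\[
\frac1\ell\,\E\nabla\Psi_2(g)\cdot\sum_kv_j^{(k)}=O\big(\sqrt{\ell/M}\big),
\]
because the entries of $v_j$ sum to zero.

Apply Lemma \ref{lem:mart} to $\partial_jY$, with $K=C$, $K'=C\ell/M$ and $\|\delta_i\partial_jY\|_r\le CB$. Since $\ell\le M/B^2$ and $B^3\ge\sqrt M$, we get $\|\partial_jY\|_r\le CM^{1/r}B$ for $j\ge1$. Therefore
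\[
\|\delta_jY\|_r\le4B\|\partial_jY\|_r+CB^2\le CM^{1/r}B^2\quad(j\ge1),\qquad\|\delta_0Y\|_r\le C\sqrt{M/\ell}.
\]
Now Lemma \ref{lem:mart} for $Y$, with $K=C\sqrt{M/\ell}$ and $K'=C\sqrt{\ell/M}$, completes the proof.
\end{proof}

\subsection{Removing the Long Windows}

\begin{thm}\label{thm:red}
\textup{(a)} With overwhelming probability, for all $M/2\le N\le M$,
\[
N\|F_N-F\|\le CM^{4\kappa}(\sqrt M+B^2).
\]
\textup{(b)} Let $\alpha>4$, $M^c\le\ell_0\le M^{1/20}$ and $\tau=\ell_0^{-6}$. Fix at most $M$ points $(s',y')$ in $[\frac12,1]\times[-\ell_0,\ell_0]$. With overwhelming probability,
\[
N(F_N(x)-F(x))=2S[n_{s'}^\tau(\cdot-y')](d^0)+O\Big(M^{4\kappa}\big(\sqrt{M/\ell_0}+B^2\big)\Big)
\]
for all $M/2\le N\le M$, all $|x|\le3\log M$, and all these points with $|s-s'|+|x\sqrt{s/2}-y'|\le\tau$.
\end{thm}

\begin{proof}
Let $y$ run over the multiples of $1/M$ in $[-3\log M,3\log M]$. Lemma \ref{lem:sum} applies to $\Delta_\ell(\cdot-y)/(C\log^2M)$ and to $\nu_1(\cdot-y)$. In case (b), by \eqref{eq:cont}, it also applies to
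\[
\chi(z)\big(\nu_{\ell_0}(z-y)-n_{s'}^\tau(z-y')\big)\qquad\text{when }|s-s'|+|y-y'|\le2\tau .
\]
Here $\chi$ is a Lipschitz cutoff equal to $1$ for $\|z\|_\infty\le\ell_0$ and to $0$ for $\|z\|_\infty\ge2\ell_0$. It changes the Gaussian mean negligibly, and has no other effect when $\|d\|_\infty\le\log M$.

There are only polynomially many of these functions. By Markov's inequality, with overwhelming probability each has $|S[\cdot](d)|\le M^{3\kappa}(\sqrt{M/\ell}+B^2)$, where $\ell$ is its window length. This remains true conditionally on $|b_0|\le1/M$, an event of probability at least $c/M$ which is independent of the matrices. On this event $\|d-d^0\|_\infty\le M^{-3/2}$.

By Lemma \ref{lem:add}(b) and monotonicity, $NF_N(x)$ lies, up to $O(\log^2M)$, between the values of $2\nu_M(d-y)$ at two grid points within $5/M$ of $x\sqrt{s/2}$. Apply Lemma \ref{lem:dec} at both points, taking $\ell_0=1$ for (a), and recall that $a$ is Lipschitz. In (b), replacing $d$ by $d^0$ costs $O(1)$ by \eqref{eq:weg}. This proves both estimates for $|x|\le3\log M$, with $(2/s)a(s,x\sqrt{s/2})$ in place of $F(x)$.

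Letting $M\to\infty$ with $s$ a fixed rational number, and using the known convergence of $F_N$, shows that these two functions coincide. For $|x|>3\log M$, (a) follows from \eqref{eq:embed} and the tail bound on $F$.
\end{proof}

\section{Weak Convergence}

In this section and the next, $\beta>4$ and $\alpha>4$.

\subsection{The Limiting Process}

Regard a square integrable function $\Psi$ on $\R^\ell$ as a function of the coordinates $g_1,\dots,g_\ell$ of an i.i.d.\ Gaussian sequence indexed by $\Z$. Let $T$ be the shift, and let $\Psi_{[t]}$ be the Hermite component of degree $t$. Define
\begin{equation}\label{eq:Sigma}
\Sigma(\Psi,\Psi')=\sum_{k\in\Z}\Big(\frac{p_4-1}2\,\E\big[\Psi_{[2]}\,T^k\Psi'_{[2]}\big]+\sum_{t\ge3}\E\big[\Psi_{[t]}\,T^k\Psi'_{[t]}\big]\Big).
\end{equation}
This is a nonnegative combination of limiting covariances of stationary sums, so it is positive semidefinite. Its seminorm satisfies $\|\Psi\|_\Sigma^2\le C\ell\Var\Psi$ and $\|\Psi-T^k\Psi\|_\Sigma=0$.

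Let $\psi_\ell(s,y)=\ell^{-1}n_s(g_1-y,\dots,g_\ell-y)$. By \eqref{eq:addL2}, these converge in the Hilbert space completion to some $\psi(s,y)$, and
\begin{equation}\label{eq:psi}
\|\psi(s,y)-\psi_\ell(s,y)\|_\Sigma\le C\ell^{-1/3}\qquad(|y|\le\ell).
\end{equation}
Let $\mathcal W$ be the isonormal Gaussian process on this Hilbert space, and put
\[
W(s,y)=\mathcal W(\psi(s,y)),\qquad Z^{(s)}(x)=\frac2{\sqrt s}\,W\big(s,x\sqrt{s/2}\big),\qquad Z=Z^{(1)} .
\]
The law of $W$ depends on $p$ only through $p_4$.

\begin{lem}\label{lem:W}
The field $W$ has a version in $C_0([\frac12,1]\times\R)$. Its modulus of continuity at scale $\eta$ has expectation $O(\eta^c)$, and $\E\sup_{s,\,|y|\ge t}|W(s,y)|\le Ce^{-ct}$.
\end{lem}

\begin{proof}
Let $\eta=|s-s'|+|y-y'|\le1$. Using \eqref{eq:cont} and \eqref{eq:psi} with $\ell$ of order $\max(\eta^{-1/6},|y|+2)$ gives
\[
\|\psi(s,y)-\psi(s',y')\|_\Sigma\le C(1+y^2)\eta^{1/18}.
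\]
Next let $|y|\ge2$ and take $\ell$ of order $e^{|y|}$. Outside an event of probability $2\ell e^{-y^2/8}$, we have $\|g\|_\infty\le|y|/2$. If $y<0$, then $n_s(g-y)=0$. If $y>0$, it lies between the values of $n_s$ at the constant vectors $-y/2$ and $-3y/2$. These differ by at most the number of eigenvalues of $\Gamma_s$ in $[c/\sqrt y,2/3]$, which is at most
\[
C\sqrt y\,\Tr(\Gamma_s-\Gamma_s^2)\le C\sqrt y\sum_{k\in[1,\ell],\ l\notin[1,\ell]}(k-l)^{-2}\le C\sqrt y\log\ell .
\]
So $\Var n_s(g-y)\le C|y|^3$, and $\|\psi(s,y)\|_\Sigma\le Ce^{-|y|/3}$. Together the two bounds show that the increments of $W$ have standard deviation $O(e^{-|y|/7}\eta^{1/36})$. Apply Dudley's entropy bound on each unit interval of $y$, and sum.
\end{proof}

\subsection{Short Windows}

Call a smooth function $\Psi$ on $\R^\ell$ \emph{admissible} if $\Psi_{[0]}=\Psi_{[1]}=0$ and its partial derivatives of orders $1$ to $6$ are $O(\ell^{36})$. Put
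\[
X[\Psi]=M^{-1/2}\sum_{k=1}^{M-\ell+1}\Psi(d^{(k)}).
\]
From now on this function and its derivatives are evaluated at $b_0=0$. We write $u\lesssim u'$ for $u\le C\ell^Cu'$, with $C$ independent of $\kappa$.

\begin{lem}\label{lem:clt}
There is $c_0>0$, independent of $\kappa$, with the following property. For any family of at most $\ell^{13}$ admissible functions $\Psi^a$, the Prokhorov distance, in the supremum norm, between the laws of $(X[\Psi^a])_a$ and $(\mathcal W(\Psi^a))_a$ is $\lesssim M^{-c_0}$.
\end{lem}

\begin{proof}
Let $\gep=M^{-1/2}$. The function $\widetilde\Psi^a=\int_0^\infty P_t\Psi^a\,dt$ is also admissible, and $\widetilde\Psi^a_{[t]}=\Psi^a_{[t]}/t$. Put $X^a=X[\Psi^a]$ and $\tX^a=X[\widetilde\Psi^a]$. The Ornstein--Uhlenbeck generator is invariant under rotations, so
\begin{equation}\label{eq:OU}
X^a=\sum_{j=0}^{M-1}\big(b_j\partial_j\tX^a-\partial_j^2\tX^a\big).
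\end{equation}

\smallskip\noindent\emph{Step 1: a law of large numbers.}
Let $\Theta$ be a function of at most $2\ell$ consecutive coordinates whose derivatives of orders $1$ to $3$ are $\lesssim1$, and let $|c_k|\le1$. We claim that
\begin{equation}\label{eq:lln}
\Big\|\sum_kc_k\big(\Theta(d^{(k)})-\E\Theta(g)\big)\Big\|_4\lesssim\sqrt M .
\end{equation}
Call the sum $Y$. Replacing the $b_j$ by Gaussians one at a time shows that each term has mean $\lesssim\gep$ in modulus. Lemma \ref{lem:mart} applies with $K\lesssim\sqrt M$ and $K'\lesssim\gep$. Since $|\partial_j^2Y|\lesssim1$, expansion about $b_j=0$ gives $\|\delta_jY\|_4^4\lesssim\E(\partial_jY)^4+\E b_j^8$. The sum of this over $j$ is $\lesssim K^4+MB^4\lesssim M^2$. This proves \eqref{eq:lln}.

\smallskip\noindent\emph{Step 2: the derivatives.}
For $1\le t\le5$ we have $|\partial_j^tX^a|\lesssim\gep^{t-1}$ everywhere. Let $h^a=\E\nabla^2\Psi^a(g)$ and $\omega^a(u)=\sum_{i,i'}h^a_{ii'}\cos\pi u(i-i')$. Then
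\begin{equation}\label{eq:der}
\|\partial_jX^a\|_4\lesssim\gep\quad(j\ge0),\qquad
\|\partial_j^2X^a-\gep\,\omega^a(j/M)\|_4\lesssim\gep^2\quad(j\ge1).
\end{equation}
The first bound follows from \eqref{eq:lln} and $\E\nabla\Psi^a(g)=0$. The second follows from \eqref{eq:lln} and
\[
\sum_kv_j(k+i-1)v_j(k+i'-1)=\cos(\pi j(i-i')/M)+O(\ell/M).
\]
The same bounds hold for $\tX^a$, with $\omega^a/2$ in place of $\omega^a$. We claim that, with sums over $j\ge1$ and with errors $\lesssim\gep\log M$ in $L^1$,
\begin{align}
&\sum_j\partial_j\tX^a\,\partial_jX^{a'}\approx\sum_k\E[\Psi^a\,T^k\Psi^{a'}],\label{eq:s1}\\
&\sum_j\partial_j^2\tX^a\,\partial_j^2X^{a'}\approx\frac12\int_0^1\omega^a\omega^{a'}=\sum_k\E\big[\Psi^a_{[2]}\,T^k\Psi^{a'}_{[2]}\big],\label{eq:s2}\\
&\sum_j\partial_j\tX^a\,\partial_j^2X^{a'}\approx0,\qquad\sum_j\partial_j^2\tX^a\,\partial_jX^{a'}\approx0,\qquad\sum_j\partial_j^3\tX^a\approx0 .\label{eq:s3}
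\end{align}
For \eqref{eq:s1}, add the negligible term $j=0$ and compute the inner product of the gradients in the coordinates $d_k$. Apart from $O(\ell)$ end terms, it is $1/M$ times a sum of translates of one function of fewer than $2\ell$ coordinates. Apply \eqref{eq:lln}, and find the Gaussian mean by integrating by parts. Relation \eqref{eq:s2} follows from \eqref{eq:der}, a Riemann sum and Parseval's identity.

By \eqref{eq:der}, the first sum in \eqref{eq:s3} may be replaced by
\[
\gep\sum_k\frac{\partial\tX^a}{\partial d_k}\sum_j\omega^{a'}(j/M)\,v_j(k).
\]
The derivative is $\lesssim\gep$. The inner sum is $\lesssim\sqrt M/k$ by summation by parts, which gives the claim. The second sum is treated in the same way. In the third, \eqref{eq:lln} lets us replace the third derivatives of $\widetilde\Psi^a$ by their Gaussian means, at a total cost $\lesssim\gep$. What is left is a combination of sums $\gep^4\sum_k\sum_j\cos j\theta_{k+i}\cos j\theta_{k+i'}\cos j\theta_{k+i''}$ with $0\le i,i',i''<\ell$. The usual bound on the Dirichlet kernel shows that these are $\lesssim\gep^4M\log M$.

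\smallskip\noindent\emph{Step 3: Stein's identity.}
Let $f$ and its partial derivatives of order at most four be bounded by $1$. Write $X=(X^a)_a$, and regard $\phi=\partial_j\tX^a\,f(X)$ as a function of $b_j$, $j\ge1$. Taylor's theorem gives the cumulant expansion (see \cite{KKP})
\[
\E[b_j\phi]=\E\phi'+\frac{\mathfrak c_3}2\E\phi''+\frac{\mathfrak c_4}6\E\phi'''+O\Big(\E|b_1|^5\;\E\sup_{|b_j|\le2B}|\phi^{(4)}|\Big),
\]
where $\mathfrak c_3=O(1)$ and $\mathfrak c_4=p_4-3+O(M^{-c})$.

Each term of $\phi^{(4)}$ contains derivatives of $X$ and $\tX$ of total order five. A derivative of order $t\ge2$ is $\lesssim\gep^{t/2}$. The supremum over $b_j$ of a first derivative has $L^5$ norm $\lesssim\gep^{4/5}+B\gep\lesssim\gep^{1/2}$. As $\E|b_1|^5\le CB$, the remainders sum over $j$ to $\lesssim MB\gep^{5/2}=M^{1/\alpha-1/4}$.

Write $f$ for $f(X)$. By \eqref{eq:der}, with errors $\lesssim\gep^3$ in $L^1$,
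\begin{align*}
\phi'&=\partial_j^2\tX^a\,f+\partial_j\tX^a\,\nabla f\cdot\partial_jX,\\
\phi''&\approx\partial_j^3\tX^a\,f+2\partial_j^2\tX^a\,\nabla f\cdot\partial_jX+\partial_j\tX^a\,\nabla f\cdot\partial_j^2X,\\
\phi'''&\approx3\partial_j^2\tX^a\,\nabla f\cdot\partial_j^2X .
\end{align*}
Multiply \eqref{eq:OU} by $f(X)$ and take expectations. The term $j=0$ is $\lesssim\gep$, and the terms $\partial_j^2\tX^af$ with $j\ge1$ cancel. Using \eqref{eq:s1}--\eqref{eq:s3} and $1+(p_4-3)/2=(p_4-1)/2$, we find
\begin{equation}\label{eq:stein}
\Big|\E[X^af(X)]-\sum_{a'}\Sigma(\Psi^a,\Psi^{a'})\,\E\frac{\partial f}{\partial x_{a'}}(X)\Big|\lesssim M^{-c}.
\end{equation}

Let $G=(\mathcal W(\Psi^a))_a$ be independent of $X$. Let $f_0$ have partial derivatives of orders $1$ to $5$ bounded by $1$. By Gaussian integration by parts and \eqref{eq:stein}, the derivative in $t$ of $\E f_0(\sqrt t\,X+\sqrt{1-t}\,G)$ is $\lesssim t^{-1/2}M^{-c}$. Hence $|\E f_0(X)-\E f_0(G)|\lesssim M^{-c}$. Mollifying the indicator of the $\eta$-neighborhood of a Borel set now shows that the Prokhorov distance is $\lesssim\eta+\eta^{-5}M^{-c}$. Take $\eta=M^{-c/6}$.
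\end{proof}

\subsection{Conclusion}

Let $\Psi_{\ell,s,y}$ be $\ell^{-1}n_s^\tau(\cdot-y)$ on $\R^\ell$, with $\tau=\ell^{-6}$ and with its Hermite components of degrees $0$ and $1$ removed. It is admissible. By \eqref{eq:cont} and \eqref{eq:psi},
\begin{equation}\label{eq:Psi}
\|\Psi_{\ell,s,y}-\psi(s,y)\|_\Sigma\le C\ell^{-1/3}\qquad(|y|\le\ell).
\end{equation}
The entries of $d^0$ sum to zero, so the component of degree $1$ contributes only $O(\ell^2\|d^0\|_\infty)$ to a sum over windows.

Choose $\ell_0$ of order $M^{c_1}$, with $c_1<1/20$ so small that the bound in Lemma \ref{lem:clt} is $O(M^{-c_0/2})$. Then choose $\kappa$ with $4\kappa<\min(c_1/2,\,1/2-2/\alpha)$. The estimate in Theorem \ref{thm:red}(b) becomes
\begin{equation}\label{eq:approx}
Z_N(x)=\frac2{\sqrt s}\,X[\Psi_{\ell_0,s',y'}]+O(M^{-c}).
\end{equation}
We can now return to the original entries.

\begin{thm}\label{thm:weak}
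Suppose $\beta>4$. There is $c>0$ such that, for each large $M$, the entries and the field $W$ can be coupled so that
\[
\PP\Big(\max_{M/2\le N\le M}\|Z_N-Z^{(N/M)}\|>M^{-c}\Big)\le M^{-c}.
\]
Every $Z^{(s)}$ has the law of $Z$, and $Z$ is not identically zero. In particular \eqref{eq:I1} holds.
\end{thm}

\begin{proof}
Take an $\ell_0^{-6}$-net of $[\frac12,1]\times[-3\log M,3\log M]$ with at most $\ell_0^{13}$ points. By Lemma \ref{lem:clt} and Strassen's coupling theorem, we can arrange that $X[\Psi_{\ell_0,s',y'}]$ and $\mathcal W(\Psi_{\ell_0,s',y'})$ differ by $O(M^{-c})$ at all net points, outside an event of probability $O(M^{-c})$. By \eqref{eq:Psi} and the Gaussian tail bound, we may replace the latter variables by $W(s',y')$. Now \eqref{eq:approx} and Lemma \ref{lem:W} give the estimate for $|x|\le3\log M$. For larger $|x|$ both processes are $O(M^{-c})$ with the required probability, by \eqref{eq:embed}, the tail bound on $F$, and Lemma \ref{lem:W}. Undoing the truncation costs probability $O(M^{-c})$.

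Taking $M=\lfloor N/s\rfloor$ shows that the finite dimensional laws of $Z_N$ converge to those of $Z^{(s)}$, for every $s$. So these laws do not depend on $s$.

Suppose $Z=0$. Then the estimate just proved, together with the bounds on the tails, shows that $\int x^2Z_N(x)\,dx\to0$ in probability. But
\[
\int x^2Z_N(x)\,dx=-\frac{\Tr(A_N^3)}{3N^2}=-\frac2{N^2}\sum_{\substack{i,j\ge1\\ i+j<N}}(N-i-j)\,b_ib_jb_{i+j}.
\]
The terms with $i=j$ have total $L^2$ norm $O(N^{-1/2})$. The rest is a multilinear form of degree three whose variance is bounded above and below. Since $p_4<\infty$, its fourth moment is bounded, by hypercontractivity \cite{MOO}. By the Paley--Zygmund inequality it does not tend to zero in probability, a contradiction.
\end{proof}

\section{Almost Sure Convergence}

We recall some standard facts; see \cite[Chapter 4]{Le}. Let $G$ be a centered Gaussian element of a separable Banach space. Let $|\cdot|_G$ be its Cameron--Martin norm, with closed unit ball $\mathcal K_G$. This ball is compact, and a bounded linear map carries it onto the ball of the image of $G$. For $\eta>0$ there is $c>0$ such that, for large $\lambda$,
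\begin{equation}\label{eq:gauss}
\PP\big(\dist(G/\lambda,\mathcal K_G)\ge\eta\big)\le e^{-(1+c)\lambda^2/2},\qquad
\PP\big(\|G/\lambda-h\|\le\eta\big)\ge\tfrac12e^{-\lambda^2|h|_G^2/2}.
\end{equation}
Put $\Lambda_N=\sqrt{2\log\log N}$.

\begin{lem}\label{lem:up}
Almost surely, $\dist(Z_N/\Lambda_N,\mathcal K_Z)\to0$.
\end{lem}

\begin{proof}
Let $G$ be the field $(s,x)\mapsto Z^{(s)}(x)$. Each $Z^{(s)}$ has the law of $Z$, so every section $h(s,\cdot)$ of an element of $\mathcal K_G$ lies in $\mathcal K_Z$. Take $M=2^k$. By Theorem \ref{thm:weak} and \eqref{eq:gauss}, the probability that $\dist(Z_N/\Lambda_M,\mathcal K_Z)>2\eta$ for some $M/2\le N\le M$ is $O(k^{-1-c})$. Apply the Borel--Cantelli lemma, and note that $\Lambda_N/\Lambda_M\to1$.
\end{proof}

For the reverse inclusion we need independent events. Fix $\gamma>1$ and let $N_k=\lceil\exp(k^\gamma)\rceil$. Let $Z'_k$ be $Z_{N_k}$ with the entries $b_j$, $j<N_{k-1}$, replaced by fresh copies, chosen independently for each $k$. The $Z'_k$ are then independent.

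\begin{lem}\label{lem:forget}
For each fixed $x$, almost surely $Z_{N_k}(x)-Z'_k(x)=O(1)$.
\end{lem}

\begin{proof}
Take $M=N=N_k$ and $y=x/\sqrt2$, and truncate all entries as before. By \eqref{eq:approx}, it suffices to prove the claim for $X[\Psi_{\ell_0,1,y}]$. Let $\ell_1$ be a power of two of order $k$. Regard $\Psi_{\ell_1,1,y}$ as a function on $\R^{\ell_0}$, and let $X^*$ be the resulting sum $X[\Psi_{\ell_1,1,y}]$. Lemma \ref{lem:clt} and \eqref{eq:Psi} give
\[
\PP\big(|X[\Psi_{\ell_0,1,y}]-X^*|>1\big)\le Ce^{-ck^{2/3}}+M^{-c}.
\]
This is summable, and the same bound holds after resampling.

The proof of the first bound in \eqref{eq:der} applies to $X^*$ with $\ell=\ell_1$, since \eqref{eq:lln} allows zero weights. Also $|\partial_j^2X^*|\le Ck^CM^{-1/2}$. Expanding about $b_j=0$, we get $\E(\delta_jX^*)^2\le Ck^C/M$. Apply the Efron--Stein inequality conditionally on the entries with $j\ge N_{k-1}$. It shows that the change in $X^*$ under resampling has second moment at most $Ck^CN_{k-1}/N_k$. This is summable because $\gamma>1$.
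\end{proof}

\begin{thm}\label{thm:lil}
Suppose $\beta>4$. Almost surely, the sequence $Z_N/\sqrt{2\log\log N}$ is relatively compact in the supremum norm, and its set of limit points is $\mathcal K_Z$. In particular \eqref{eq:I2} holds.
\end{thm}

\begin{proof}
By Lemma \ref{lem:up}, the sequence is relatively compact and its limit points lie in $\mathcal K_Z$. Let $|h|_Z<1$, and choose $\gamma>1$ with $\gamma|h|_Z^2<1$. By Theorem \ref{thm:weak} and \eqref{eq:gauss}, for large $k$,
\[
\PP\big(\|Z'_k/\Lambda_{N_k}-h\|\le2\eta\big)\ge ck^{-\gamma|h|_Z^2}-N_k^{-c}.
\]
These events are independent and their probabilities have infinite sum, for every $\eta$. So almost surely $Z'_k/\Lambda_{N_k}\to h$ along a subsequence. Along a further subsequence, $Z_{N_k}/\Lambda_{N_k}$ converges uniformly to a continuous function. By Lemma \ref{lem:forget} this function agrees with $h$ at all rational points, so it is $h$. Let $h$ run over a countable set dense in $\mathcal K_Z$. Finally, $\max_{h\in\mathcal K_Z}\|h\|=\sup_x\sqrt{\Var Z(x)}$, which is finite and positive.
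\end{proof}

\section{Lower Bounds for Heavier Tails}\label{sec:lower}

Now let $p$ be any distribution of mean $0$ and variance $1$. We detect large entries through the second moment
\[
\int x^2\,dF_N=1-\frac1N+\frac{2R_N}{N^2},\qquad R_N=\sum_{j=1}^{N-1}(N-j)(b_j^2-1).
\]

\begin{lem}\label{lem:low}
Let $N=2^k$ be large.

\textup{(a)} Outside an event of probability $N\,\PP(b_1^2>N)+O(1/N)$,
\[
|R_N|\le CN^2\log^6N\,\|F_N-F\|+CN .
\]

\textup{(b)} For $t\ge1$, the conditional probability that $|R_N|>Nt$, given the $b_j$ with $j<N/2$, is at least $c\min(1,N\,\PP(b_1^2>10t))$.
\end{lem}

\begin{proof}
(a) Take $M=N$ and form $d^0$ from the variables $b_j1_{\{b_j^2\le N\}}$. Each coordinate is a sum of independent, uniformly bounded terms, with mean and variance $O(1)$. By Bernstein's inequality, $\|d^0\|_\infty\le\log^2N$ with overwhelming probability. So by \eqref{eq:embed}, outside the stated event, $dF_N$ is supported in $|x|\le\log^3N$. Integrate by parts, using $\int x^2\,dF=1$ and the tail bound on $F$.

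(b) Let the $b_j'$ be independent copies. By symmetrization and L\'evy's inequality, the probability is at least
\[
\frac12\PP\Big(\Big|\sum_{N/2\le j<N}(N-j)(b_j^2-b_j'^2)\Big|>2Nt\Big)\ge\frac14\PP\Big(\max_{N/2\le j\le3N/4}|b_j^2-b_j'^2|>8t\Big).
\]
Now use independence and $\PP(b_j'^2\le2)\ge\frac12$.
\end{proof}

\begin{thm}\label{thm:exp}
For every $p$ of mean $0$ and variance $1$, \eqref{eq:I3} holds almost surely. Moreover, if \eqref{eq:I1} holds for some $c>0$ and some Gaussian process in $C_0(\R)$, then $\beta>4$.
\end{thm}

\begin{proof}
For $\beta>4$, \eqref{eq:I3} follows from Theorem \ref{thm:lil}. Suppose $\beta\le4$. The upper bound is trivial if $\beta=2$. Otherwise apply Theorem \ref{thm:red}(a) and the Borel--Cantelli lemma along $M=2^k$, and let $\alpha\uparrow\beta$ and $\kappa\downarrow0$.

For the lower bound, let $a>\beta$ and take $t=N^{2/a}$ in Lemma \ref{lem:low}(b). Since $\E|b_1|^a=\infty$, these lower bounds have infinite sum over $N=2^k$. By the conditional Borel--Cantelli lemma, almost surely $|R_N|>N^{1+2/a}$ for infinitely many such $N$. The exceptional probabilities in Lemma \ref{lem:low}(a) are summable, because $\E b_1^2<\infty$. Hence almost surely
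\begin{equation}\label{eq:low}
\|F_N-F\|\ge cN^{2/a-1}\log^{-6}N\qquad\text{for infinitely many }N=2^k .
\end{equation}
Letting $a\downarrow\beta$ proves \eqref{eq:I3}.

Now suppose \eqref{eq:I1} holds. Then $\PP(\|Z_N\|>\log N)=O(N^{-c})$, which is summable along $N=2^k$. Comparison with \eqref{eq:low} shows that $\beta\ge4$. So the exceptional probability in Lemma \ref{lem:low}(a) is $O(N^{-1/2})$, and $\PP(|R_N|>N^{3/2}\log^8N)=O(N^{-c'})$ for some $c'>0$. By Lemma \ref{lem:low}(b),
\[
\PP\big(b_1^2>10\sqrt N\log^8N\big)=O(N^{-1-c'})\qquad(N=2^k),
\]
and therefore $\beta>4$.
\end{proof}

\section{Exactly Four Moments?}

When $\beta=4$, we have shown that the almost sure rate is $N^{-1/2+o(1)}$ and that Gaussian approximation at a polynomial rate fails. We have not decided whether \eqref{eq:I2} holds under the sole assumption $p_4<\infty$, although we expect that it does. In that case single entries of size close to $N^{1/4}$ may occur infinitely often. Our bound for their effect on $NF_N$ is the term $M^{4\kappa}B^2$ in Theorem \ref{thm:red}, which then exceeds $\sqrt N$ by a small power.

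\end{document}
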